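\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\def\d{\partial}
\def\la{\lambda}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Lie conformal superalgebras without locality]
{Finite simple Lie conformal superalgebras\\ without the locality axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Commutators of chiral fields in conformal field theory are described by
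Lie conformal superalgebras. Such an algebra is a $\ZZ/2\ZZ$-graded
$\CC[\d]$-module $R$ with an even bilinear bracket $[a_\la b]$ satisfying
\begin{gather*}
[\d a_\la b]=-\la[a_\la b],\qquad [a_\la\d b]=(\la+\d)[a_\la b],\qquad
[b_\la a]=-(-1)^{|a||b|}[a_{-\la-\d}b],\\
[a_\la[b_\mu c]]=[[a_\la b]_{\la+\mu}c]+(-1)^{|a||b|}[b_\mu[a_\la c]],
\end{gather*}
together with the \emph{locality axiom}: $[a_\la b]$ is a polynomial in
$\la$. It is called finite if it is finitely generated over $\CC[\d]$.
Extending the work of D'Andrea and Kac \cite{DK} on the even case, Fattori
and Kac \cite{FK} proved that the finite simple Lie conformal
superalgebras are
\begin{equation}\label{list}
\begin{gathered}
W_N\ (N\ge0),\qquad S_{N,a}\ (N\ge2,\ a\in\CC),\qquad
\widetilde S_N\ (N\ge2\text{ even}),\\
K_N\ (N\ge0,\ N\ne4),\qquad K_4',\qquad CK_6,\qquad Cur\,\mathfrak s,
\end{gathered}
\end{equation}
where $\mathfrak s$ is a simple finite-dimensional Lie superalgebra.
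Semisimple algebras were treated in \cite{FKR}, and the even case in
several variables in \cite{BDK}. All these papers depend on locality,
which provides the annihilation algebra with a linearly compact topology.

Brackets that are not polynomial in $\la$ also arise naturally. In the
non-local Lie conformal algebras of De Sole and Kac \cite{DSK}, introduced
for the study of integrable systems, the bracket is a Laurent series in
$\la^{-1}$. A Lie superalgebra with a surjective locally nilpotent
derivation gives a bracket that is a power series. A $\CC$-graded Lie
superalgebra with analytic structure constants gives an analytic bracket.
In Section \ref{sdef} we define finite Lie conformal superalgebras of
three classes which cover these situations. Their structure constants are
quotients of formal power series (class $F_0$), meromorphic functions
(class $F_{\rm mer}$), or quotients of series at infinity (class
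$F_\infty$).

We show that, for finite simple algebras, locality follows from the other
axioms.

\begin{theorem}\label{main}
Let $F$ be one of the classes $F_0$, $F_{\rm mer}$, $F_\infty$. The finite
simple Lie conformal superalgebras of class $F$ are exactly the algebras
$F(\d)\otimes_{\CC[\d]}R$ with $R$ in the list \eqref{list}. The algebra
$R$ is unique up to isomorphism.
\end{theorem}

There are two main consequences. The first extends the theorem of
\cite{FK} with no change in its conclusion.

\begin{theorem}\label{nonlocal}
Every finite simple non-local Lie conformal superalgebra in the sense of
De Sole and Kac is local, and so belongs to the list \eqref{list}.
\end{theorem}

The second concerns abstract Lie superalgebras, with no topology or
grading. A more precise form, which recovers the whole list \eqref{list},
is Theorem \ref{lnd}.

\begin{theorem}\label{simple}
An infinite-dimensional simple Lie superalgebra has a locally nilpotent
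derivation (even or odd) with finite-dimensional kernel if and only if it
is isomorphic to one of the following Lie superalgebras of polynomial
vector fields on $\CC^{1|N}$ (see Section \ref{slnd} for the notation):
\begin{enumerate}
\item $W(1,N)$, $N\ge0$;
\item $S(1,N,a)'$, $N\ge2$, $a=0$ or $1$;
\item $K(1,N)$, $N\ge0$;
\item $E(1,6)$.
\end{enumerate}
In particular, the only such Lie algebra is $\CC[t]\,d/dt$.
\end{theorem}

The closest earlier results of this kind concern diagonalizable
derivations. They are Mathieu's classification of simple graded Lie
algebras of growth at most one \cite{M1}, and the recent work of Chen, Liu
and Yang \cite{CLY}, who construct finite conformal models for simple Lie
superalgebras with a Virasoro subalgebra and bounded weight
multiplicities. We assume neither a grading nor a Virasoro subalgebra.

The proof of Theorem \ref{main} has four steps. We first write the adjoint
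action as an action by matrix difference operators, and show that
supertraces of products of these operators depend polynomially on the base
point (Proposition \ref{trace}). Polynomial traces are familiar from
Mathieu's coherent families \cite{M2}, and a related polynomiality theorem
for modules over vector fields is due to Billig and Futorny \cite{BF}.

Next, simplicity implies that such products span a full matrix algebra
(Proposition \ref{dense}). In the third step, Tsen's theorem yields a
basis in which cyclic products of individual structure constants are
polynomial (Proposition \ref{entries}). In the last step, a separation of
variables makes the bracket polynomial in one argument, and
skew-commutativity makes it polynomial in both (Theorem \ref{poly}).

These steps use no classification. The theorem of \cite{FK}, which we do
not reprove, is applied only after them. Examples \ref{exnil} and
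\ref{exmoyal} show that locality can fail for algebras that are not
simple, and for simple algebras in two variables.

The base field is $\CC$. Ideals are $\ZZ/2\ZZ$-graded unless we say
otherwise.

\section{Fields of Functions}

\subsection{Three classes of functions}

Let $x=(x_1,\dots,x_n)$ be independent variables. Consider formal sums
$\sum_{d\in\ZZ}f_d$, where $f_d\in\CC(x)$ is homogeneous of degree $d$.
The sums with $f_d=0$ for $d\ll0$ form a field $H^+(x)$, and those with
$f_d=0$ for $d\gg0$ form a field $H^-(x)$. We use the following subfields.
\begin{enumerate}
\item $F_0(x)\subset H^+(x)$ is the field of fractions of $\CC[[x]]$.
\item $F_{\rm mer}(x)\subset F_0(x)$ is the field of quotients of entire
functions.
\item $F_\infty(x)\subset H^-(x)$ is generated by $\CC(x)$ and all series
$\sum_{j\in\ZZ_+^m}c_j\ell_1^{-j_1}\cdots\ell_m^{-j_m}$, where
$c_j\in\CC$ and the $\ell_i$ are non-zero linear forms in $x$.
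\end{enumerate}
In one variable, $F_0(z)=\CC((z))$ and $F_\infty(z)=\CC((z^{-1}))$. From
now on $F$ is any one of these classes. The field $F(x)$ depends only on
the linear span of the variables, and is stable under partial derivatives.

Let $z$ be a further variable. Put $\zeta=z$ for the first two classes and
$\zeta=z^{-1}$ for the third. Expansion in powers of $\zeta$ is an
embedding of fields over $F(x)$,
\begin{equation}\label{expand}
F(x,z)\longrightarrow F(x)((\zeta)).
\end{equation}
For $F_\infty$ it is given by $(z+\ell)^{-1}=\sum_j(-\ell)^jz^{-j-1}$. It
commutes with partial derivatives and is compatible with enlarging the
span of $x$. By iterating it we define the \emph{coefficients}, with
respect to $z_1,\dots,z_m$, of an element of $F(x,z_1,\dots,z_m)$; they
lie in $F(x)$. If two functions involve disjoint sets of the $z_i$, the
coefficients of their product are the products of their coefficients.

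\begin{lemma}\label{basic}
\begin{enumerate}
\item For $f\in F(x,z)$, one has $\d_z^mf=0$ for some $m$ if and only if
$f\in F(x)[z]$. The kernel of $\d_z$ is $F(x)$. The fields $F(x)$ and
$F(z)$ are linearly disjoint over $\CC$.
\item A vector over $F(x,z_1,\dots,z_m)$ lies in the span of a subspace
$S\subset F(x)^N$ if and only if all its coefficients lie in $S$.
\item A $\d_z$-stable subspace of $F(x,z)^N$ has a basis in $F(x)^N$.
\item If $f(x,z+x_1)-f(x,z)\in F(x)[z]$, then $f\in F(x)[z]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{expand}. For (2), apply \eqref{expand} to the
linear equations of $S$. For (3), differentiate the basis in reduced
echelon form. In (4), for large $m$ each homogeneous component of
$\d_z^mf$ is a periodic rational function of $z$. Hence $\d_z^{m+1}f=0$.
\end{proof}

\subsection{Separation of variables}

Derivatives of $\log\varphi$ are always understood through
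$\d\log\varphi=\d\varphi/\varphi$.

\begin{lemma}\label{factor}
If $0\ne\varphi\in F(p,q)$ and $\d_p\d_q(\d_p+\d_q)\log\varphi=0$, then
$\varphi=g(p)h(q)f(p-q)$ with $g,h,f$ of class $F$.
\end{lemma}

\begin{proof}
Let $F=F_{\rm mer}$. Along a component of the divisor of $\varphi$, the
left side of the equation has a pole of order three unless one of the
three derivations is tangent to the component. So each component is a line
on which $p$, $q$ or $p-q$ is constant. After dividing by Weierstrass
products we may assume that $\varphi=e^\psi$ with $\psi$ entire.
Integrating the equation writes $\psi$ as a sum of entire functions of
$p$, $q$ and $p-q$.

For the other two classes, write $\varphi=\varphi_d\exp\sum_e\psi_e$ in
$H^\pm(p,q)$. Here $\varphi_d$ is the leading component, and $\psi_e$ is
rational and homogeneous of degree $e$, with $\pm e>0$. The equation holds
separately for $\log\varphi_d$ and for each $\psi_e$. By the argument with
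poles, $\varphi_d$ is a constant times a product of powers of $p$, $q$ and
$p-q$. The homogeneous rational function $(\d_p+\d_q)\psi_e$ is killed by
$\d_p\d_q$, so it is a combination of $p^{e-1}$ and $q^{e-1}$. Since
$e\ne0$, it follows that $\psi_e$ is a combination of $p^e$, $q^e$ and
$(p-q)^e$.
\end{proof}

On $F(p_1,\dots,p_k)$ put $D=\sum_i\d_{p_i}$. A function killed by a power
of $D$ will be called a \emph{$D$-polynomial}. By Lemma \ref{basic}(1),
this means a polynomial in $p_1$ whose coefficients are functions of the
differences $p_i-p_j$.

\begin{lemma}\label{triangle}
Let $\al,\be,\ga,g,h$ be non-zero functions of class $F$.
\begin{enumerate}
\item If $\al(p,q)\be(q,r)\ga(r,p)$ is a $D$-polynomial, then $\al(p,q)$
is the product of an element of $F(p)$, an element of $F(q)$ and a
$D$-polynomial.
\item If $g(p)h(q)$ is a quotient of $D$-polynomials, then
$g(p)h(q)=f(p-q)u(p)v(q)$ with $u,v$ rational. If also $g=h$, then $g$ is
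rational.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $k=F(p-q,q-r)$. Over the algebraic closure $\bar k$, write the
given product as $\Phi=c\prod_i(p-\xi_i)^{m_i}$, with $c\in k$ and
distinct $\xi_i$. The derivations $\d_p,\d_q,\d_r$ preserve $k$. They
extend to $\bar k(p)$, where they commute with the Galois group of
$\bar k/k$. We have $\d_p\d_q\d_r\log\Phi=0$, and the coefficient of
$(p-\xi_i)^{-3}$ in this function is
\[
2m_i\,\d_p(p-\xi_i)\,\d_q(p-\xi_i)\,\d_r(p-\xi_i).
\]
So each $p-\xi_i$ is killed by one of the three derivations.

Let $P$ be the product of the factors $(p-\xi_i)^{m_i}$ killed by $\d_r$.
It is Galois invariant and independent of $r$, so it is a $D$-polynomial
in $F(p,q)$. Each remaining factor is killed by $\d_p$ or $\d_q$.
Therefore
\[
\d_p\d_q\log(\al/P)=\d_p\d_q\log(\Phi/P)=\d_p\d_q\log c\in k.
\]
Since $Dk=0$, Lemma \ref{factor} applies to $\al/P$.

(2) Write $g(p)h(q)=f(p-q)\prod_i(p-\xi_i)^{m_i}$ with $0\ne m_i\in\ZZ$
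and distinct $\xi_i$ algebraic over $F(p-q)$. The double poles in the
equation $\d_p\d_q\log(g(p)h(q))=0$ show that each $p-\xi_i$ is killed by
$\d_q$ or $\d_p$. So it equals $p-c$ or $q-c$ with $c\in\CC$. This proves
the first claim. If $g=h$, applying $D\log$ gives
$(\log(g/u))'=c=-(\log(g/v))'$ for a constant $c$. Then
$(\log(v/u))'=2c$, and $c=0$ because $v/u$ is rational. Thus $g/u$ is
constant.
\end{proof}

\section{Lie Conformal Superalgebras of Class $F$}\label{sdef}

\subsection{Basic definitions}

Let $U$ be a finite-dimensional superspace. A \emph{finite Lie conformal
superalgebra of class $F$} is the space $E=F(\d)\otimes U$ together with
an even element $Q(x,y)\in\Hom(U\otimes U,U)\otimes F(x,y)$ such that, for
homogeneous $a,b,c\in U$,
\begin{align}
Q(y,x)(b,a)={}&-(-1)^{|a||b|}Q(x,y)(a,b),\label{skew}\\
Q(x,y+z)\bigl(a,Q(y,z)(b,c)\bigr)={}&Q(x+y,z)\bigl(Q(x,y)(a,b),c\bigr)
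\label{jacobi}\\
&+(-1)^{|a||b|}Q(y,x+z)\bigl(b,Q(x,z)(a,c)\bigr).\notag
\end{align}
The bracket of $u,v\in E$ is $Q(x,y)(u(x),v(y))$. With $x=-\la$ and
$y=\la+\d$, these are the axioms of the Introduction, except locality. A
change of basis by an even invertible matrix $G$ over $F(\d)$ replaces $Q$
by
\begin{equation}\label{gauge}
G(x+y)^{-1}Q(x,y)\bigl(G(x)\otimes G(y)\bigr),
\end{equation}
and isomorphisms are defined accordingly.

For $a\in U$ put
\[
a(p,q)=Q(p-q,q)(a,\,\cdot\,)\in\End U\otimes F(p,q).
\]
A \emph{left ideal} is an $F(\d)$-subspace $I\subset E$, not necessarily
graded, such that $a(p,q)I(q)\subset F(p,q)I(p)$ for all $a\in U$. An
\emph{ideal} is a graded left ideal. We call $E$ \emph{simple} if $Q\ne0$
and its only ideals are $0$ and $E$.

\subsection{Some examples}

If $R$ is a finite Lie conformal superalgebra, free over $\CC[\d]$, then
$R_F=F(\d)\otimes_{\CC[\d]}R$ is of class $F$, with polynomial $Q$. For a
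$\CC[\d]$-submodule $I\subset R$, let $I'$ be the span of the coefficients
of $[I_\la I]$. It is again a $\CC[\d]$-submodule, and
\begin{equation}\label{derived}
I'=R'\quad\text{if $I$ has the same rank as $R$}.
\end{equation}
Indeed, $f(\d)R\subset I$ for some $f\ne0$, and multiplication by
$f(-\la)f(\la+\d)$ is injective on $(R/I')[\la]$.

\begin{proposition}\label{local}
\begin{enumerate}
\item If $R$ is finite and simple, then $R_F$ is simple.
\item If $E$ is simple and $Q$ is polynomial, then $E\simeq R_F$ with $R$
finite and simple.
\item If $R$, $S$ are finite and simple and $R_F\simeq S_F$, then
$R\simeq S$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Torsion elements are central, so $R$ is free. Let $v\ne0$ belong to an
ideal $I$ of $R_F$. The conditions $Q(x,y)(U,v(y))=0$ form a linear system
over $\CC[y]$. It has only the zero solution, because $R$ has no center.
So for some $a$ we have
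\[
0\ne a(p,q)v(q)=\sum_if_i(q)c_i(p),
\]
with $c_i\in R$ and linearly independent $f_i\in F(q)$. By linear
disjointness, $c_i\in I$. The same argument shows that $I\cap R$ is an
ideal of $R$. Hence $I\supset R$.

(2) Let $S=\CC[\d]\otimes U$ and $R=S'$. Then $R_F$ is a non-zero ideal,
so $R_F=E$. A non-zero ideal $I$ of $R$ has full rank for the same reason.
By \eqref{derived}, $I\supset I'=S'=R$.

(3) Suppose that $G(x+y)Q_R(x,y)=Q_S(x,y)(G(x)\otimes G(y))$. The right
side has entries in the ring $B=F(x)\otimes_\CC F(y)$. Write
$Q_R=\sum_jy^jQ_j(x+y)$. Applying powers of $\d_y-\d_x$ shows that every
$G(x+y)Q_j(x+y)$ has entries in $B$. The columns of the $Q_j$ generate
$R'=R$, so $G(x+y)$ has entries in $B$.

If an entry is $g(x+y)=\sum_iu_i(x)v_i(y)$, with the least number of
terms, then the equation $\d_xg=\d_yg$ shows that the span of the $u_i$ is
stable under $\d_x$. So $g$ satisfies a linear differential equation with
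constant coefficients. Thus $G(x)=\sum_ce^{cx}G_c(x)$ with polynomial
$G_c$ (only $c=0$ occurs for $F_\infty$). Comparing exponents, we see that
each $G_c$ is a homomorphism $R\to S$. A non-zero one is injective, and it
is surjective by \eqref{derived}.
\end{proof}

\begin{example}\label{exnil}
Let $U$ be spanned by an odd element $a$ and an even central element $c$,
with $Q(x,y)(a,a)=\varphi(x,y)c$ for a symmetric function $\varphi$. The
function $\d_x\d_y(\d_x-\d_y)\log\varphi$ is unchanged by \eqref{gauge}.
For polynomial $\varphi$ it is rational of degree at most $-3$, while for
$\varphi=e^{x^2y^2}$ it equals $4(y-x)$. So this nilpotent algebra is not
local in any basis.
\end{example}

\begin{example}\label{exmoyal}
If $x,y,z$ are allowed to be vectors in $\CC^2$, then the Moyal bracket
$Q(x,y)=\sinh(x_1y_2-x_2y_1)$, with $U=\CC$, satisfies \eqref{skew} and
\eqref{jacobi}. The product $Q(x,y)Q(-x,x+y)$ is not polynomial in $y$,
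and \eqref{gauge} only multiplies it by a function of $x$. So locality is
not automatic for simple algebras in two variables. We do not classify
such algebras here.
\end{example}

\section{Finite Simple Lie Conformal Superalgebras of Class $F$}

Throughout this section $E=F(\d)\otimes U$ is simple, and $\Pi$ is its
parity operator.

\subsection{The adjoint action}

\begin{lemma}\label{nondeg}
Let $v$ be a vector and $\ell$ a covector over a field containing
$F(p,q)$.
\begin{enumerate}
\item If an extension of $\d_p$ kills $v$, and $a(p,q)v=0$ for all
$a\in U$, then $v=0$.
\item If an extension of $\d_q$ kills $\ell$, and $\ell\,a(p,q)=0$ for all
$a\in U$, then $\ell=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(3), the span of the rows of all $\d_p^ja(p,q)$ is
defined over $F(q)$. Its annihilator is a proper ideal, hence zero. Since
these rows kill $v$, we get (1). Similarly, the span of the columns of all
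$\d_q^ja(p,q)$ is defined over $F(p)$ and is a non-zero ideal. This gives
(2).
\end{proof}

The next lemma is the analogue of a standard fact on simple Lie
superalgebras \cite{Sc}.

\begin{lemma}\label{left}
The only left ideals of $E$ are $0$ and $E$.
\end{lemma}

\begin{proof}
Let $I$ be another left ideal. Then $I\cap\Pi I$ and $I+\Pi I$ are ideals,
so $E=I\oplus\Pi I$. Let $\theta$ be $1$ on $I$ and $-1$ on $\Pi I$. This
operator is odd. Omitting the variables, we have
$[a,\theta b]=\theta[a,b]$, and then
$[\theta a,b]=(-1)^{|b|}\theta[a,b]$ by \eqref{skew}. Applying these two
rules in the two possible orders gives
\[
(-1)^{|b|}[a,b]=[\theta a,\theta b]=-(-1)^{|b|}[a,b].
\]
Hence $Q=0$, a contradiction.
\end{proof}

A \emph{path} from $p_0$ to $p_k$ is a product
\[
a^1(p_0,p_1)\,a^2(p_1,p_2)\cdots a^k(p_{k-1},p_k),\qquad k\ge1,
\]
with homogeneous $a^i\in U$ and independent variables $p_i$. A
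\emph{cycle} at $p$ is such a product with $k\ge2$ and $p_0=p_k=p$. We put
$x_i=p_{i-1}-p_i$ and regard a cycle as a matrix $w(p)$ over
$F(p,x_1,\dots,x_{k-1})$. In these variables $D=\d_p$.

\begin{proposition}\label{trace}
The supertrace of a cycle is a $D$-polynomial.
\end{proposition}

\begin{proof}
Let $(S_xf)(p)=f(p-x)$, and consider the difference operators
$a_x=a(p,p-x)S_x$. For independent $x,y$, identity \eqref{jacobi} reads
\begin{equation}\label{comm}
[a_x,b_y]=\bigl(Q(x,y)(a,b)\bigr)_{x+y}.
\end{equation}
A cycle has the form $w=a^1_{x_1}u$, where $u=a^2_{x_2}\cdots a^k_{x_k}$
and $\sum_ix_i=0$. The cyclic property of the supertrace gives
\begin{equation}\label{diff}
\str w(p)-\str w(p+x_1)=\str\,[a^1_{x_1},u].
\end{equation}
By Lemma \ref{basic}(4), it is enough to show that the right side is
polynomial in $p$. If $k\ge3$, any two of the $x_i$ are independent. Then
\eqref{comm} expresses $[a^1_{x_1},u]$ as a combination of cycles of
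length $k-1$, with coefficients independent of $p$. By induction we are
left with the case $k=2$.

Let $h(p)=[a_x,b_{-x}]$. We may assume that this matrix is even, since
otherwise its supertrace is zero. Two applications of \eqref{comm} give
$[h,c_y]=(h(y)c)_y$ for $c\in U$, that is,
\begin{equation}\label{der}
h(p)\,c(p,q)-c(p,q)\,h(q)=\bigl(h(p-q)c\bigr)(p,q).
\end{equation}
We work over the algebraic closure of $F(x,p,q)$. Let $\al$ be an
eigenvalue of $h(q)$, and $v$ an eigenvector with entries algebraic over
$F(x,q)$. By Lemma \ref{nondeg}(1), there is a generalized eigenvector $c$
of $h(p-q)$, with eigenvalue $\be$ say, such that $c(p,q)v\ne0$. By
\eqref{der}, $\al+\be$ is an eigenvalue of $h(p)$. Therefore
\[
\d_p\al=0,\qquad(\d_p+\d_q)\be=0,\qquad\d_q(\al+\be)=0.
\]
It follows that
$\d_q^2\al=(\d_p+\d_q)\d_q\al=-(\d_p+\d_q)\d_q\be=0$. Since $\str h(q)$ is
a signed sum of eigenvalues, it is polynomial in $q$.
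\end{proof}

\subsection{The algebra of cycles}

Let $\A=\A(p)\subset\End U\otimes F(p)$ be the unital $\CC[p]$-algebra
generated by the coefficients of all cycles at $p$ with respect to the
variables $x_1,\dots,x_{k-1}$.

\begin{lemma}\label{insert}
We have $\str\A\subset\CC[p]$. Moreover, for $k\ge2$, $X_i\in\A$ and
$a^i\in U$, the function
\[
\str\bigl(X_1(p_1)\,a^1(p_1,p_2)\,X_2(p_2)\,a^2(p_2,p_3)\cdots
X_k(p_k)\,a^k(p_k,p_1)\bigr)
\]
is a $D$-polynomial.
\end{lemma}

\begin{proof}
The identity $D^m\str w=0$ for a cycle $w$ remains true if some of the
variables $p_i$ are identified, provided that neighbouring variables stay
distinct. Indeed, each homogeneous component of this identity is a finite
sum of products of rational functions of two neighbouring variables.

We may assume that each $X_i$ is a product of coefficients of cycles.
Replace these coefficients by the cycles themselves, using a new set of
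variables $x_j$ for each cycle. By the preceding paragraph, the resulting
supertrace is killed by a power of $D$. Now take coefficients with respect
to the new variables. The same argument, with no factors $a^i$, proves the
first claim.
\end{proof}

\begin{proposition}\label{dense}
The algebra $\A$ spans $\End U\otimes F(p)$ over $F(p)$.
\end{proposition}

\begin{proof}
Suppose not. By Burnside's theorem, $\A(z)$ has a non-zero proper
invariant subspace over a finite extension of $F(z)\subset\CC((\zeta))$.
By Puiseux's theorem we obtain such a subspace
$I\subset U\otimes\CC((\eta))$, where $\eta^e=\zeta$ for some $e\ge1$. We
shall construct a left ideal from $I$.

Let $\mathcal W(p,z)$ be the $F(p,z)$-span of the coefficients of all
paths from $p$ to $z$ with respect to their intermediate variables. Adding
a factor on the left turns a path into a longer path or into a cycle. So
Lemma \ref{basic}(2) gives
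\begin{equation}\label{paths}
\begin{aligned}
a(p,q)\,\mathcal W(q,z)&\subset F(p,q,z)\,\mathcal W(p,z),\\
a(z,p)\,\mathcal W(p,z)&\subset F(p,z)\,\A(z).
\end{aligned}
\end{equation}
Expand in $z$ by \eqref{expand}, and let $J(p)$ be the span of
$\mathcal W(p,z)I$ over $F(p)((\eta))$. It contains all $a(p,z)I$, so
$J(p)\ne0$ by Lemma \ref{nondeg}(1). Let $\ell\ne0$ be a covector over
$\CC((\eta))$ that kills $I$. By \eqref{paths}, $\ell\,a(z,p)J(p)=0$ for
all $a$. So $J(p)$ is proper, by Lemma \ref{nondeg}(2). Also by
\eqref{paths},
\[
a(p,q)J(q)\subset F(p,q)((\eta))\,J(p).
\]

Let $J_0(p)\subset U\otimes F(p)$ be the reduction modulo $\eta$ of
$J(p)\cap(U\otimes F(p)[[\eta]])$. This intersection is a direct summand
of $U\otimes F(p)[[\eta]]$. Hence $J_0(p)$ has the same dimension as
$J(p)$, and its formation commutes with the extension of scalars from
$F(p)$ to $F(p,q)$. Since $a(p,q)$ does not involve $\eta$, we get
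$a(p,q)J_0(q)\subset F(p,q)J_0(p)$. This contradicts Lemma \ref{left}.
\end{proof}

By an \emph{entry} we mean a matrix entry of one of the matrices $a(p,q)$,
$a\in U$.

\begin{proposition}\label{entries}
After a change of basis \eqref{gauge}, there is a non-zero polynomial $d$
such that the following are $D$-polynomials, for all entries $\al,\be,\ga$
and all matrix entries $\omega(p,r,q)$ of the products $a(p,r)b(r,q)$:
\begin{gather}
d(p)d(q)\,\al(p,q)\be(q,p),\label{two}\\
d(p)d(q)d(r)\,\al(p,q)\be(q,r)\ga(r,p),\label{three}\\
d(p)d(q)\,\omega(p,r,q)\be(q,p).\label{omega}
\end{gather}
\end{proposition}

\begin{proof}
Choose a basis $X_i\in\A$ of $\End U\otimes F(p)$. The matrix
$\str(X_iX_j)$ is non-degenerate and has entries in $\CC[p]$. So a matrix
$X$ lies in the $\CC(p)$-span $\mathcal D$ of the $X_i$ if and only if all
$\str(XX_i)$ are rational. In particular $\mathcal D=\CC(p)\A$. Thus
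$\mathcal D$ is a $\CC(p)$-form of the algebra $\End U\otimes F(p)$. By
Tsen's theorem the Brauer group of $\CC(p)$ is trivial, so $\mathcal D$ is
a matrix algebra over $\CC(p)$.

It follows that $\str(\Pi X_i)=\tr X_i$ is rational, whence
$\Pi\in\mathcal D$. Choose matrix units $e_{ij}$ of $\mathcal D$ for which
$\Pi$ is diagonal. They are the matrix units of a homogeneous basis of
$E$. Let $G$ be the corresponding change of basis, and choose $d\ne0$ with
all $d\,e_{ij}\in\A$. Apply Lemma \ref{insert}, inserting the elements
$d\,e_{ij}$, except that for \eqref{omega} we insert $1$ at $r$. This
proves the three claims for the matrices $G(p)^{-1}a(p,q)G(q)$. By
\eqref{gauge}, the new matrices $a(p,q)$ are combinations of these with
coefficients in $F(p-q)$, and such coefficients are killed by $D$.
\end{proof}

\subsection{The classification theorem}

\begin{theorem}\label{poly}
Every finite simple Lie conformal superalgebra of class $F$ has a basis in
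which $Q(x,y)$ is a polynomial.
\end{theorem}

\begin{proof}
We start from the basis of Proposition \ref{entries} and change it twice.

By \eqref{three} and Lemma \ref{triangle}(1), each non-zero entry has the
form $\al=g_\al(p)h_\al(q)P_\al(p,q)$ with a $D$-polynomial $P_\al$. Fix a
non-zero entry $\be$, and put $g=g_\be$, $h=h_\be$. By \eqref{two}, both
$\al/\be$ and $\be(p,q)\be(q,p)$ are quotients of $D$-polynomials. Lemma
\ref{triangle}(2) now shows that $gh$ is rational and that
\[
g_\al(p)h_\al(q)=g(p)h(q)\,f_\al(p-q)\,u_\al(p)\,v_\al(q)
\]
with rational $u_\al,v_\al$.

Apply \eqref{gauge} with the scalar matrix $G=g$. This multiplies all
entries by $g(p-q)g(q)/g(p)$, so \eqref{omega} is still a $D$-polynomial.
There is now a non-zero polynomial $e$ such that all $e(p)e(q)a(p,q)$ are
$D$-polynomials. In other words,
\[
e(x)e(y)e(x+y)\,Q(x,y)
\]
is polynomial in $y$. By \eqref{skew} it is polynomial in $x$ as well. So
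it has entries in $\CC[x,y]$, by Lemma \ref{basic}(1).

It remains to remove the poles. The matrices
$\tilde a(p,q)=e(p-q)a(p,q)$ belong to
$(U\otimes\CC(p))\otimes_\CC(U^*\otimes\CC(q))$. Let $V$ and $W$ be the
smallest $\CC$-subspaces of the two factors such that $V\otimes W$
contains all the $\tilde a$. They are finite-dimensional and graded. By
Lemma \ref{nondeg}(2), $V$ spans $U\otimes\CC(p)$.

A rational $D$-polynomial has no pole along a plane $r=\text{const}$,
since $D$ is transversal to it. So by \eqref{omega}, the products
$\tilde a(p,r)\tilde b(r,q)\in V\otimes\CC(r)\otimes W$ are polynomial in
$r$. Applying linear functionals to the two outer factors, we obtain
\[
w(r)v(r)\in\CC[r]\qquad\text{for all }w\in W,\ v\in V.
\]
Let the columns of $G(p)$ be a homogeneous basis of the free module
$\CC[p]V$. Then $G^{-1}V$ and $WG$ consist of polynomial vectors, so all
$G(p)^{-1}\tilde a(p,q)G(q)$ are polynomial. Thus, after the change of
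basis \eqref{gauge}, $Q$ is rational with poles only on lines
$x=\text{const}$. By \eqref{skew} it has no poles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Theorem \ref{poly} and Proposition \ref{local} with the
classification \eqref{list} of \cite{FK}.
\end{proof}

\section{Non-local Brackets and Locally Nilpotent Derivations}

\subsection{Non-local Lie conformal superalgebras}

We recall the definition from \cite{DSK}, with the usual signs. For a
superspace $V$, let $V_{\la,\mu}$ be the space of series
$\sum_{i,j,k\le N}v_{ijk}\la^i\mu^j(\la+\mu)^k$, regarded as formal sums
of homogeneous $V$-valued rational functions. A \emph{non-local Lie
conformal superalgebra} is a graded $\CC[\d]$-module $R$ with a bracket
$[a_\la b]\in R((\la^{-1}))$ that satisfies the identities of the
Introduction in the following sense. Negative powers of $\la+\d$ are
expanded in non-negative powers of $\d$. The three terms of the Jacobi
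identity lie, respectively, in
\[
R((\la^{-1}))((\mu^{-1})),\qquad R(((\la+\mu)^{-1}))((\la^{-1})),\qquad
R((\mu^{-1}))((\la^{-1})).
\]
They are required to be expansions of elements of $R_{\la,\mu}$
(\emph{admissibility}), and the identity must hold in $R_{\la,\mu}$.
Ideals, simplicity and finiteness are defined as in the local case.

\begin{proof}[Proof of Theorem \ref{nonlocal}]
Torsion elements are central by sesquilinearity, so $R=\CC[\d]\otimes U$
is free. Write $[a_\la b]=P(\la,\d)(a,b)$ for $a,b\in U$, where $P$ has
entries in $\CC[\d]((\la^{-1}))$. Let $K=\CC((\d^{-1}))$. The formula
\[
[u_\la v]=P(\la,\d)\bigl(u(-\la),v(\la+\d)\bigr)
\]
extends the bracket to $K\otimes U$. The extension is skew-commutative and
still takes values in $R((\la^{-1}))$. Let
\[
Z=\{v\in K\otimes U\mid[U_\la v]=0\},\qquad E=(K\otimes U)/Z,
\]
and let $\pi$ be the projection onto $E$. Since $Z\cap R$ is a proper
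ideal, $\pi$ is injective on $R$. We shall show that $E$ is a simple
algebra of class $F_\infty$.

The space $Z$ is the common kernel of the $K$-linear maps
\[
v(z)\longmapsto P(z-\ga,\ga)(a,v(z)),\qquad a\in U,\ \ga\in\CC.
\]
So the coordinates of $\pi$ are $K$-linear combinations of the coordinates
of these maps. Now set $\d=\ga$ and $\la=z-\ga$ in
\[
[a_\la[b_\mu c]]=P(\la,\d)\bigl(a,P(\mu,\la+\d)(b,c)\bigr).
\]
Admissibility shows that the entries of $\pi(z)P(\mu,z)$ are expansions of
elements of $\CC_{z,\mu}$. Hence, in any homogeneous basis of $E$, there
is an array $Q(x,y)$ with entries in $\CC_{x,y}\subset F_\infty(x,y)$ such
that
\begin{equation}\label{pi}
\pi[u_\la v]\ \text{ is the expansion in $\la^{-1}$ of }\
Q(-\la,\la+\d)\bigl((\pi u)(-\la),(\pi v)(\la+\d)\bigr).
\end{equation}
Since expansion is injective, $Q$ satisfies \eqref{skew}.

To check \eqref{jacobi} on $\pi a,\pi b,\pi c$, put $x=-\la$, $y=-\mu$ and
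$z=\la+\mu+\d$. Its three terms are series in the inverses of $\d$, $\la$,
$\mu$, $\la+\mu$, $\la+\d$, $\mu+\d$ and $\la+\mu+\d$. Expand the last
three inverses in non-negative powers of $\d$. This operation is
injective, and it gives three elements of $E_{\la,\mu}$. By \eqref{pi},
the further expansion of the first one in $E((\la^{-1}))((\mu^{-1}))$ is
$\pi[a_\la[b_\mu c]]$. In the same way the other two are the images under
$\pi$ of the other two terms of the Jacobi identity of $R$. So
\eqref{jacobi} holds.

We have $Q\ne0$, because $\pi$ is injective on $R$. Let $I$ be the
preimage of a non-zero ideal of $E$. By \eqref{pi}, the coefficients of
$[R_\la I]$ lie in $I\cap R$, and they are not all zero. So $I\cap R$ is a
non-zero ideal of $R$, and $I=K\otimes U$. Thus $E$ is simple.

By Theorem \ref{poly}, $Q$ is polynomial in some basis of $E$. Let $S$ be
the $\CC[\d]$-span of this basis. By \eqref{pi}, the coefficients of every
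$\pi[u_\la v]$ lie in $S$. The coefficients of brackets span $R$, so
$\pi(R)\subset S$. Now \eqref{pi} shows that $\pi[a_\la b]$ is polynomial
in $\la$ for $a,b\in R$. Since $\pi$ is injective on $R$, so is
$[a_\la b]$.
\end{proof}

\subsection{Locally nilpotent derivations}\label{slnd}

Let $L=U[t]$ with $\dim U<\infty$, and let $T=-d/dt$. The solutions
$X\in L[[x,y]]$ of $TX=(x+y)X$ are the series $v\,e^{-(x+y)t}$ with
$v\in U[[x,y]]$. Hence the formula
\begin{equation}\label{LQ}
[a\,e^{-xt},b\,e^{-yt}]=Q(x,y)(a,b)\,e^{-(x+y)t}
\end{equation}
gives a bijection between Lie superalgebra structures on $L$ for which $T$
is a derivation and solutions of \eqref{skew}, \eqref{jacobi} with entries
in $\CC[[x,y]]$.

When $Q$ comes from a finite free Lie conformal superalgebra $R$, we
denote this Lie superalgebra by $L_R$ and its center by $Z_R$. It is the
annihilation algebra of $R$ before completion, denoted by $(Lie\,R)_-$ in
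\cite{FK}.

\begin{theorem}\label{lnd}
Let $L$ be an infinite-dimensional Lie superalgebra, and let $T$ be an
even locally nilpotent derivation of $L$ with finite-dimensional kernel.
Then $L$ has no $T$-stable ideals other than $0$ and $L$ if and only if
$(L,T)\simeq(L_R/Z_R,-d/dt)$ for some $R$ in the list \eqref{list}. The
algebra $R$ is unique up to isomorphism.
\end{theorem}

\begin{proof}
We begin with three remarks. First, a $T$-stable ideal $J$ is an Artinian
$\CC[[T]]$-module. So it is the direct sum of a finite-dimensional module
and of $J^\circ=\bigcap_mT^mJ$, and $J^\circ$ is a finite sum of copies of
$(\CC[t],-d/dt)$. The identity
\begin{equation}\label{leibniz}
[a,T^mb]=\sum_j(-1)^j\binom mjT^{m-j}[T^ja,b]
\end{equation}
shows that $J^\circ$ is an ideal of $L$.

Second, if $TL=L$, then a finite-dimensional $T$-stable ideal $J$ is
central. To see this, take $a\in J$ and $m$ large in \eqref{leibniz}.

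Third, let $TL=L$. Write $L=U[t]$ with $T=-d/dt$, and let $E$ be the
algebra of class $F_0$ given by \eqref{LQ}. Other identifications of $L$
with $U[t]$ correspond to changes of basis that are invertible over
$\CC[[\d]]$. Such a change brings any ideal of $E$ to the form
$U_1((\d))$ with $U_1\subset U$, and any ideal $J=TJ$ of $L$ to the form
$U_1[t]$. So these two kinds of ideals correspond to each other.

Now let $R$ be finite and simple. By these remarks and Proposition
\ref{local}(1), every proper $T$-stable ideal of $L_R$ is
finite-dimensional and central. This proves the ``if'' part.

Conversely, suppose that $L$ has no non-trivial $T$-stable ideals. It is
not abelian, since otherwise $\ker T$ would be such an ideal. By the
remarks, $L=L^\circ=U[t]$ and $E$ is simple. By Theorem \ref{main},
$E=R_{F_0}$ with $R$ in \eqref{list}.

We claim that $R\subset U[[\d]]$. Choose $m$ with $\d^mR\subset U[[\d]]$.
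For $u,v\in R$, the vector $Q(x,y)(u(x),v(y))$ lies in
$(xy)^{-m}U[[x,y]]$. It also has the form $\sum_jx^jc_j(x+y)$ with
$c_j\in R$, so it lies in $(x+y)^{-m}U[[x,y]]$. Hence it lies in
$U[[x,y]]$, and all $c_j$ belong to $U[[\d]]$. Since $R=R'$, the claim
follows.

The inclusion $R\subset U[[\d]]$ is given by a square matrix $G(\d)$ over
$\CC[[\d]]$ with non-zero determinant. By \eqref{LQ}, $G(T)$ is a
homomorphism $L_R\to L$ commuting with $T$. The Smith normal form of $G$
shows that it is surjective with finite-dimensional kernel. This kernel is
central and $L$ has no center, so $L\simeq L_R/Z_R$.

Finally, any surjection $L_R\to L$ that commutes with $T$ and has
finite-dimensional kernel is given by such a matrix. So it identifies
$R_{F_0}$ with $E$, and uniqueness follows from Proposition
\ref{local}(3).
\end{proof}

Let $W(1,N)$ be the Lie superalgebra of derivations of
$\CC[t]\otimes\wedge(\xi_1,\dots,\xi_N)$. Let $K(1,N)$ be its contact
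subalgebra and $E(1,6)\subset K(1,6)$ the exceptional subalgebra. Their
formal completions are simple \cite{K}. Put
\[
S(1,N,a)=\{X\in W(1,N)\mid\Div(e^{at}X)=0\},
\]
and let $S(1,N,a)'$ be its derived algebra.

\begin{proof}[Proof of Theorem \ref{simple}]
An odd derivation may be replaced by its square. So, by Theorem \ref{lnd},
we have to identify the simple algebras among the $L_R/Z_R$. For
$R=Cur\,\mathfrak s$ we get $\mathfrak s[t]$, which is not simple.

Every other $R$ in \eqref{list} is a subalgebra of some $W_N$
\cite[Section 3.2]{FK}. The induced map $L_R\to W(1,N)$ has a
finite-dimensional, hence central, kernel. Its image $\bar L$ is therefore
$L_R/Z_R$ as soon as it has no center. For $R=W_N$, $K_N$, $K_4'$ and
$CK_6$, the image is $W(1,N)$, $K(1,N)$, $K(1,4)$ and $E(1,6)$
respectively. These have no center and contain $\d/\d t$. So all their
ideals are $T$-stable, and they are simple.

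The algebra $R=S_{N,a}$ or $\widetilde S_N$ is the kernel of a divergence
map $W_N\to\CC[\d]\otimes\wedge(\xi_1,\dots,\xi_N)$ with one-dimensional
cokernel. By the Smith normal form, $\bar L$ has codimension at most one
in $M=\{X\mid\Div(fX)=0\}$, where $f=e^{at}$ or $f=1+\xi_1\cdots\xi_N$
respectively. Thus $\bar L=M^\circ$ is a perfect ideal with abelian
quotient, and $\bar L=[M,M]$. The substitution
$t\mapsto(1+\xi_1\cdots\xi_N)t$ reduces the second case to $f=1$.
Rescaling $t$ reduces the first case to $a=0$ or $1$.

It remains to see that $\bar L=S(1,N,a)'$ is simple for $N\ge2$. It
contains all $t^m\d/\d\xi_i$ and all $\xi_i\,\d/\d\xi_j$ with $i\ne j$, so
it has no center. It also contains
\[
X=\frac{\d}{\d t}+\frac aN\sum_i\xi_i\frac{\d}{\d\xi_i},
\]
which comes from the element $1-\frac1N(\d-a)\sum_i\xi_i\,\d/\d\xi_i$ of
$S_{N,a}$. The operator $\operatorname{ad}X$ is locally finite, and its
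nilpotent part is $-T$. So every ideal is $T$-stable, and $\bar L$ is
simple.
\end{proof}

\end{document}
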